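\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Hypothesis1}{Hypothesis H1}
\newtheorem*{Hypothesis2}{Hypothesis H2}
\numberwithin{equation}{section}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\sU}{\mathsf U}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\loc}{\mathrm{loc}}

\title[Reducibility of Kicked Quantum Harmonic Oscillators]
{Reducibility of Kicked Quantum Harmonic Oscillators with Potentials of Arbitrary Size}
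\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the periodically kicked quantum harmonic oscillator is reducible for almost every period, whatever the strength of the kicks. On $\R$ the kick potential may be unbounded or oscillating, provided its derivatives are $O(|x|^{-\mu})$ for some $\mu>1/2$. On $\R^d$ it may be any Schwartz function. One may add a time-periodic potential of the same type, of any size and merely integrable in time. It follows that the Floquet spectrum is pure point and that all Sobolev norms stay bounded. Some condition on the derivatives is necessary: there are smooth kicks, as small and as rapidly decaying as one wishes, whose Floquet spectrum is purely continuous for almost every period. The proof uses no KAM iteration. Its small parameter is the failure of the high energy Fourier components of the potential to commute.
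\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Statement of Main Results}
Let $H=-\Delta+|x|^2$ be the harmonic oscillator on $\R^d$. We study the equation
\begin{equation}\label{Main}
\mi\partial_t\psi=H\psi+V(x,t/T)\psi+\sum_{j\in\Z}\delta(t-jT)W(x)\psi ,
\end{equation}
where $V$ and $W$ are real, and $V(x,\theta)$ is measurable and $1$-periodic in $\theta$. The period $T>0$ is the only parameter. A kick acts by $\psi(jT+0)=\me^{-\mi W}\psi(jT)$. For $V=0$ the evolution over one period is therefore $\me^{-\mi TH}\me^{-\mi W}$, the Floquet operator of the kicked harmonic oscillator.

Put $\jx=(1+|x|^2)^{1/2}$. We make one of the following two assumptions, in which $f\in L^1(0,1)$ and the constants are arbitrary.
\begin{itemize}
\item[(A)] $d=1$, $|V(0,\theta)|\le f(\theta)$, and there is $\mu>1/2$ such that for all $j\ge1$
\[
|\partial_x^jW(x)|\le C_j\jx^{-\mu},\qquad|\partial_x^jV(x,\theta)|\le C_jf(\theta)\jx^{-\mu}.
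\]
\item[(B)] $d\ge1$, and for all multi-indices $\alpha$ and all $k\ge0$
\[
|\partial_x^\alpha W(x)|\le C_{\alpha,k}\jx^{-k},\qquad|\partial_x^\alpha V(x,\theta)|\le C_{\alpha,k}f(\theta)\jx^{-k}.
\]
\end{itemize}
Let $(e_k)_{k\ge1}$ be the Hermite basis, ordered so that the eigenvalues $\nu_k$ of $H$ are nondecreasing. For $s\in\R$ let $\mathcal H^s$ be the Sobolev space with norm $\|H^{s/2}\psi\|_{L^2}$.

\begin{Theorem}\label{MainTheorem}
Assume (A) or (B). There is a set $\mathcal D\subset(0,\infty)$ of full measure such that \eqref{Main} is reducible for every $T\in\mathcal D$.

More precisely, there are a $T$-periodic family $\Psi(t)$ of unitary operators on $L^2(\R^d)$ and real numbers $\lambda_k^\infty$ such that $\psi$ solves \eqref{Main} if and only if $\zeta=\Psi(t)^{-1}\psi$ solves
\[
\mi\partial_t\zeta=H^\infty\zeta,\qquad H^\infty e_k=\lambda_k^\infty e_k .
\]
Moreover $|\lambda_k^\infty-\nu_k|\le\pi/T$ for all $k$, and
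\[
\sup_{t\in\R}\|\Psi(t)^{\pm1}\|_{\mathcal B(\mathcal H^s)}<\infty\qquad\text{for every }s\in\R .
\]
\end{Theorem}

\begin{Remark}
Assumption (A) allows $W=\lambda\tanh x$, $W=\lambda\jx^{m}$ with $m<1/2$, and $W=\lambda\jx^{-\mu}\cos kx$ with $\mu>1/2$. Assumption (B) allows an optical lattice in a beam of finite width, $W=\lambda\me^{-|x|^2/w^2}\cos(k\cdot x)$. In all these examples $\lambda,k,w$ are arbitrary. With $W=0$ the theorem covers pulses of any integrable shape.
\end{Remark}

The two corollaries below are immediate consequences.

\begin{Corollary}
Assume (A) or (B), and let $T\in\mathcal D$ and $s\in\R$. There is $C>0$ such that every solution of \eqref{Main} with $\psi(0)\in\mathcal H^s$ satisfies
\[
C^{-1}\|\psi(0)\|_{\mathcal H^s}\le\|\psi(t)\|_{\mathcal H^s}\le C\|\psi(0)\|_{\mathcal H^s},\qquad t\in\R .
\]
The sequence $(\psi(jT))_{j\in\Z}$ is almost periodic in $\mathcal H^s$.
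\end{Corollary}

\begin{Corollary}
Assume (A) or (B), and let $T\in\mathcal D$. The Floquet operator of \eqref{Main} has pure point spectrum, with an orthonormal basis of Schwartz eigenfunctions.
\end{Corollary}

The conditions on the derivatives cannot be traded for smallness and decay of the potential itself.

\begin{Theorem}\label{Instability}
Let $w$ be a positive continuous function on $\R$. There is a real $W\in C^\infty(\R)$ with $|W|\le w$ such that $\me^{-\mi TH}\me^{-\mi W}$ has no eigenvalue for almost every $T$. For these $T$ and every $s>0$, no nonzero orbit is bounded in $\mathcal H^s$.
\end{Theorem}

\subsection{Discussions}
The stability of the forced quantum oscillator has been studied since Enss and Veseli\'c \cite{EV}. Reducibility was proved by KAM methods for periodic forcing in \cite{Com87,DLSV}, and for decaying quasi-periodic potentials in \cite{Wang,GT,WL} on $\R$ and in \cite{GP} on $\R^d$. Bambusi \cite{Bam1,Bam2} treated unbounded symbols.

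Eliasson asked whether boundedness of the potential is enough in dimension one. Liang and Wang \cite{LW} replaced decay of $V$ by the condition $|x\partial_xV|\le C$, using differences of matrix elements along diagonals. Haus and Wang \cite{HW} then allowed $|\partial_xV|\le C\jx^{\delta}$ with $\delta<1$. All these theorems need a small coupling constant and regularity in time. For smooth quasi-periodic perturbations of arbitrary size, Bambusi, Gr\'ebert, Maspero and Robert \cite{BGMR} proved that Sobolev norms grow more slowly than any power of $t$.

Kicks are outside the scope of these methods. The kicked oscillator is a standard model of quantum chaos, and it is degenerate from the point of view of KAM theory. See \cite{BRZ,SS,KTH} for heuristic and numerical studies. Pure point spectrum is known for certain kicks of finite rank \cite{Com90,MM}. For the kicked rotor, localization was proved by Bourgain \cite{Bou} for weak kicks, and Shi and Wen \cite{SW} recently reached all couplings in a lattice version. We know of no earlier localization theorem for an oscillator kicked by a non-quadratic potential, even at small coupling.

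Theorem \ref{MainTheorem} removes both the smallness and the regularity in time. Theorem \ref{Instability} shows that the analogue of Eliasson's question for kicks has a negative answer. The results have the following limits. The forcing has one frequency, and we use more derivatives in $x$ than \cite{LW,HW}. The undamped kick $W=\lambda\cos kx$ is not covered, and we do not claim that the exponent $1/2$ is optimal.

Let us explain the difficulty. At energy $R=r^2$ a smooth potential couples levels at distance $|m|\lesssim r$. A kick contains all time harmonics with equal weight, so all divisors $\sin mT$ with $|m|\lesssim r$ occur, and the smallest is of order $1/r$ or less. The matrix elements of a fixed bump function are also of order $1/r$. Hence the perturbation does not become small at high energy.

What does become small is its noncommutativity. On $\R$ we freeze the matrix of the potential along its diagonals, as suggested by \cite{Cho,EK,LW}. This gives the solvable kicked model of Grempel, Fishman and Prange \cite{GFP}. We remove it by a transformation which is far from the identity. The main point is that the remainder stays small in an $H^{1/2}$ type norm built from the small divisors (Lemma \ref{Algebra}). On $\R^d$ we show that each commutator of Fourier components gains a power of $r$ (Lemma \ref{Monomials}).

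In both cases we find, at every dyadic energy, a barrier which holds for polynomially long times. To pass to infinite times we use that quasi-energies at different energy scales move with $T$ at different speeds. This use of monotonicity goes back to Wegner \cite{Weg} and Howland \cite{How}. The exclusion of resonances between two boxes is modelled on \cite{DK}.

Section 2 states an abstract reducibility theorem. Section 3 verifies its hypotheses and deduces Theorem \ref{MainTheorem}. Section 4 proves the abstract theorem, and Section 5 proves Theorem \ref{Instability}. The appendix contains the estimates of matrix elements.

\section{Reducibility theorem}
\subsection{Setting}
Let $(e_k)_{k\ge1}$ be an orthonormal basis of a Hilbert space. Let $Ne_k=n_ke_k$, where the $n_k\ge0$ are nondecreasing integers with $1+n_k\asymp k^{1/d}$. In this setting $\mathcal H^s$ has the norm $\|(1+N)^{s/2}u\|$. We consider
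\begin{equation}\label{System}
\mi\dot u=L(t)u,\qquad L(t)=\tau c(t)N+\kappa(t)P(t),\qquad\kappa=a+\tau b ,
\end{equation}
with a parameter $\tau>0$. The real functions $a,b,c$ are bounded, measurable and $1$-periodic, with $c\ge0$ and $\int_0^1c=1$. The symmetric operator $P(t)$ is weakly measurable and $1$-periodic. None of $a,b,c,P$ depends on $\tau$.

\noindent\textbf{Scales.} The letter $R$ always denotes a power of $2$. We put
\[
r=\sqrt R,\qquad D=N-R,\qquad Q_K=\mathbf 1_{[-K,K]}(D).
\]
The parameter $\tau$ lies in an arbitrary fixed compact interval $I$, and constants do not depend on $R$. A quantity is \emph{negligible} if it is $O(R^{-A})$ for every $A$.

\noindent\textbf{Fourier components.} For a bounded operator $X$ we set
\[
X^\phi=\me^{\mi\phi D}X\me^{-\mi\phi D},\qquad X_m=\frac1{2\pi}\int_0^{2\pi}\me^{-\mi m\phi}X^\phi\,\md\phi .
\]
Thus $[D,X_m]=mX_m$. We say that $X$ has \emph{bandwidth} $K$ if $X_m=0$ for $|m|>K$.

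\subsection{Hypotheses}
\begin{Hypothesis1}[commutator bounds]
There is $f\in L^1(0,1)$ such that for all $k\ge1$
\[
\|P(t)(1+N)^{-1/2}\|\le f(t),\qquad\|(\ad_N^kP(t))(1+N)^{-k/2}\|\le C_kf(t).
\]
\end{Hypothesis1}
Under H1, equation \eqref{System} has a unitary propagator $U(t,s)$, which is bounded on every $\mathcal H^p$ locally uniformly in $t,s$. Indeed,
\[
[(1+N)^k,P](1+N)^{-k}=\sum_{j=1}^k\binom kj(\ad_N^jP)(1+N)^{-j}
\]
has norm at most $C_kf$, and the same holds after Galerkin truncation. Gronwall's inequality bounds the truncated propagators, and they converge by Duhamel's formula.

Let $\pi_n=\mathbf 1_{\{n\}}(N)$. By H1 and symmetry,
\[
|n-n'|^k\|\pi_{n'}P\pi_n\|\le C_kf\,(1+\min(n,n'))^{k/2}.
\]
Hence for all $\epsilon,A>0$
\begin{equation}\label{Tail}
\sum_{\min(n,n')\le16R,\ |n-n'|>r^{1+\epsilon}}\|\pi_{n'}P(t)\pi_n\|\le C_{\epsilon,A}f(t)R^{-A}.
\end{equation}

\begin{Hypothesis2}[barriers at dyadic energies]
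There is $\epsilon\in(0,1/2)$ with the following property. For almost every $\tau$ and every $A$ there is $C$ such that for all $R=2^l$ and all $t,s\in\R$
\[
\|(1-Q_{R/4})U(t,s)Q_{r^{1+\epsilon}}\|\le CR^{-A}(1+|t-s|).
\]
\end{Hypothesis2}

\subsection{The reducibility theorem}
\begin{Theorem}\label{Reducibility}
Assume H1 and H2. For almost every $\tau$ there is a unitary operator $\Psi$ such that $\Psi^{-1}U(1,0)\Psi$ is diagonal in the basis $(e_k)$, and $\Psi^{\pm1}$ are bounded on $\mathcal H^s$ for every $s\in\R$.
\end{Theorem}

\section{Application to the kicked quantum harmonic oscillator}
\subsection{Verification of H1}\label{SecH1}
Put $N=(H-d)/2$ and $\tau=2T$. We perform the kick during the first half of an auxiliary period and the flight during the second half:
\[
(a,b,c,P(t))=\begin{cases}(2,0,0,W),&0\le t<1/2,\\(0,1,2,V(\cdot,2t-1)),&1/2\le t<1.\end{cases}
\]
Up to a scalar phase, $U(1,0)$ is then the Floquet operator of \eqref{Main}. The potential $P(t)$ satisfies the bounds imposed on $V$ in (A) or (B), with a new integrable function $f$.

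By induction on $k$, the operator $\ad_N^kP$ is a finite sum of terms $(\partial^\gamma P)x^\alpha\partial^\beta$ with $|\gamma|\ge1$ and $|\alpha|+|\beta|\le k$. Also $|P|\le Cf\jx$. This proves H1.

\subsection{Homological equation and normal form}\label{SecNF}
We collect the tools common to both cases.

\begin{Lemma}\label{Divisors}
Let $2\le\ell,M\le R$. For $\tau\in I$ outside a set of measure $C\ell^{-1}\log R$,
\begin{equation}\label{Div}
\sum_{0<|m|\le M}|\sin(m\tau/2)|^{-1}\le\ell M .
\end{equation}
\end{Lemma}
\begin{proof}
The set where some term exceeds $\ell M$ has measure at most $C/\ell$. Each term, truncated at height $\ell M$, has integral at most $C\log R$ over $I$. Apply Markov's inequality.
\end{proof}

Let $\sigma(t)$ be real, integrable and $1$-periodic, with mean $\bar\sigma$, and put $\mathcal LB=\dot B+\mi\sigma[D,B]$. Let $F(t)$ be periodic and of finite bandwidth. If the denominators below do not vanish, the equation $\mathcal LB=F-F_0$ has the periodic solution given by $B_0=0$ and
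\begin{equation}\label{Homological}
B_m(t)=\frac1{1-\me^{-\mi m\bar\sigma}}\int_{t-1}^t\me^{-\mi m\int_s^t\sigma}F_m(s)\,\md s,\qquad m\ne0 .
\end{equation}
This solution is self-adjoint if $F$ is. The change of variables $u=\me^{-\mi B}\tilde u$, for any self-adjoint $B(t)$ of finite bandwidth, transforms the Hamiltonian $\sigma D+F$ into
\begin{equation}\label{Conjugation}
\sigma D+\me^{\mi\ad_B}F-\int_0^1\me^{\mi\xi\ad_B}\mathcal LB\,\md\xi .
\end{equation}

Fix an integer $J$ and look for $B=B^{(1)}+\dots+B^{(J)}$. Give degree $1$ to $F$, and degree $j$ to $B^{(j)}$ and $\mathcal LB^{(j)}$. By a \emph{term} we mean an expression
\[
[B^{(j_1)},[\dots,[B^{(j_k)},Y]\dots]],\qquad k\ge0,\qquad Y=F\ \text{ or }\ Y=\mathcal LB^{(i)} ,
\]
and its degree is the sum of the degrees of its entries. In the Taylor expansion of \eqref{Conjugation}, the part of degree $j$ is $F^{(j)}-\mathcal LB^{(j)}$. Here $F^{(j)}$ is a self-adjoint combination of terms of degree $j$ involving only $B^{(1)},\dots,B^{(j-1)}$. We solve
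\[
\mathcal LB^{(j)}=F^{(j)}-F^{(j)}_0,\qquad j=1,\dots,J,
\]
successively by \eqref{Homological}. By Taylor's formula, \eqref{Conjugation} becomes
\begin{equation}\label{NormalForm}
\sigma D+Z+\rho,\qquad Z=\sum_{j\le J}F_0^{(j)} .
\end{equation}
The operator $Z$ is self-adjoint and commutes with $D$. The remainder $\rho$ is a finite sum of expressions $\int_0^1\me^{\mi\xi B}Y\me^{-\mi\xi B}\,\md\nu(\xi)$, where $Y$ is a term of degree between $J+1$ and $J(J+1)$ and the finite measure $\nu$ depends only on $J$.

The next lemma turns such a normal form into a barrier. In it the Hilbert space may be enlarged by adding eigenvectors of $N$ with negative integer eigenvalues.

\begin{Lemma}\label{Barrier}
Let $K\le R/20$. Let $L_\loc=\sigma D+P_\loc$ be periodic and self-adjoint, where $P_\loc$ has bandwidth $K$ and $\int_0^1\|P_\loc\|\,\md t\le R^C$. Suppose that a periodic unitary change of variables $u=\Theta(t)\tilde u$ transforms $L_\loc$ into $\sigma D+Z+\rho$, with $Z$ self-adjoint and commuting with $D$. Suppose also that, for some real function $\beta(t)$,
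\begin{gather}
\int_0^1\|(L-L_\loc-\beta)Q_{4K}\|\,\md t+\int_0^1\|\rho Q_{2K}\|\,\md t\le\delta,\label{B1}\\
\sup_t\big(\|(1-Q_{2K})\Theta^*Q_K\|+\|(1-Q_{3K})\Theta Q_{2K}\|\big)\le\delta.\label{B2}
\end{gather}
Then $\|(1-Q_{4K})U(t,s)Q_K\|\le C'R^C\delta(1+|t-s|)$.
\end{Lemma}
\begin{proof}
Let $U_Z$ be the propagator of $\sigma D+Z$. It is unitary and commutes with $D$. For a unit vector $u$ in the range of $Q_K$, put
\[
w(t)=\Theta(t)U_Z(t,s)Q_{2K}\Theta(s)^*u .
\]
Then $\|w(s)-u\|\le\delta$ and $\|(1-Q_{3K})w(t)\|\le\delta$. Moreover $\|\mi\dot w-L_\loc w\|\le\|\rho Q_{2K}\|$. By the bandwidth assumption,
\[
[Q_{4K},L_\loc]=[Q_{4K},P_\loc](1-Q_{3K}).
\]
Hence $\me^{-\mi\int_s^t\beta}Q_{4K}w(t)$ solves \eqref{System} up to an error whose integral over each period is $O(R^C\delta)$. Duhamel's formula finishes the proof.
\end{proof}

In both applications $\delta$ will be smaller than any given power of $1/R$ once $J$ is large. The excluded values of $\tau$ will not depend on $J$, and will have measure $O(r^{-\epsilon}\log R)$. This is summable over $R=2^l$, so H2 will follow from the Borel--Cantelli lemma.

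\subsection{Verification of H2 under assumption (A)}
We may assume $\mu<1$. Write $h_n=e_{n+1}$ for the Hermite function with $Nh_n=nh_n$. For a sequence $p$ put $\Delta p(n)=p(n+1)-p(n)$. The following lemma is proved in Appendix \ref{App}.

\begin{Lemma}\label{Elements}
Let $p_m(n)=\langle h_{n+m},P(t)h_n\rangle$. For $n\ge1$, with $\ell^2$ norms taken over $0\le m\le n$,
\begin{gather*}
\|mp_m(n)\|_{\ell^2}\le Cf(t)n^{1/4},\qquad\|\Delta^jp_m(n)\|_{\ell^2}\le Cf(t)n^{-(j+\mu)/2}\quad(j=1,2),\\
|\Delta^2p_0(n)|\le Cf(t)n^{-5/4-\mu/2}.
\end{gather*}
\end{Lemma}

Let $R$ be large and set
\[
\epsilon=\tfrac1{42}(\mu-\tfrac12),\qquad\ell=r^\epsilon,\qquad M_0=r\ell,\qquad M_1=r\ell^8,\qquad M=r\ell^9 .
\]

\noindent\textbf{Step 1. The local model.}
Identify $h_{R+n}$ with $\me^{\mi n\phi}\in L^2(\T)$, where $\T=\R/2\pi\Z$ carries normalized measure. Then $D=-\mi\partial_\phi$. Fix a smooth $\chi$ equal to $1$ on $[-5,5]$ and supported in $[-6,6]$. For $0<m\le M_0$ define
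\begin{gather*}
v_{\pm m}=p_m(R),\qquad\eta_m(n)=\chi(n/M)\big(p_m(R+n)-p_m(R)\big),\qquad\eta_{-m}(n)=\eta_m(n-m),\\
\eta_0(n)=\chi(n/M)\big(p_0(R+n)-p_0(R)-n\Delta p_0(R)\big).
\end{gather*}
All other $v_m$ and $\eta_m$ are zero. Put
\[
v=\sum_m v_m\me^{\mi m\phi},\qquad E=\sum_m\me^{\mi m\phi}\eta_m(D),\qquad\sigma=\tau c+\kappa\,\Delta p_0(R),
\]
and $L_\loc=\sigma D+\kappa(v+E)$. With $\beta=\tau cR+\kappa p_0(R)$, the matrices of $(L-\beta)Q_{4M}$ and $L_\loc Q_{4M}$ agree on the diagonals $|m|\le M_0$. By \eqref{Tail}, the first integral in \eqref{B1} is negligible for $K=M$. The mean $\bar\sigma$ is an affine function of $\tau$ with slope $1+o(1)$.

Define the sequences, independent of $\tau$,
\[
w_m=|m|\int_0^1|v_m|\,\md t,\qquad q_m(t)^2=\frac1r\sum_n\big(|\eta_m(n)|^2+r^4|\Delta^2\eta_m(n)|^2\big).
\]
By Lemma \ref{Elements}, in the $\ell^2$ norm over $m>0$ we have
\[
\|\eta_m(n)\|_{\ell^2}\le CfMr^{-1-\mu},\qquad\|\Delta^2\eta_m(n)\|_{\ell^2}\le Cfr^{-2-\mu}.
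\]
Similarly $|\eta_0|\le CfM^2r^{-5/2-\mu}$ and $|\Delta^2\eta_0|\le Cfr^{-5/2-\mu}$. Only $O(M)$ values of $n$ contribute, and $q_{-m}=q_m$. Therefore
\begin{equation}\label{wq}
\sum_m w_m^2\le Cr,\qquad\sum_{m\ne0}q_m^2\le Cf^2\ell^{27}r^{-2\mu},\qquad Mq_0^2\le Cf^2\ell^{54}r^{-2\mu}.
\end{equation}

\noindent\textbf{Step 2. Norms adapted to the small divisors.}
For sequences indexed by $\Z$ set
\[
\Lambda_m=|\sin(m\bar\sigma/2)|+\frac1M,\qquad\|x\|_\pm^2=\sum_m\Lambda_m^{\pm1}|x_m|^2,\qquad\Sigma=\sum_{|m|\le M}\Lambda_m^{-1}.
\]
A function on $\T$ is identified with its Fourier coefficients. The space with norm $\|\cdot\|_+$ behaves like $H^{1/2}$ along the orbits of the rotation by $\bar\sigma$.

\begin{Lemma}\label{Algebra}
(i). If $x$, $y$ and $x*y$ are supported in $[-M,M]$, then
\[
\|y\|_{\ell^1}\le\Sigma^{1/2}\|y\|_+,\qquad\|x\|_{\ell^1}\le C\Sigma^{1/2}\|x\|_-,\qquad\|x*y\|_-\le2\Sigma^{1/2}\|x\|_-\|y\|_+ .
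\]
(ii). For every real $g\in L^2(\T)$ we have $\|\me^{\mi g}\|_+^2\le M^{-1}+\|g\|_+^2$.
\end{Lemma}
\begin{proof}
(i). The first two bounds follow from the Cauchy--Schwarz inequality and $\Lambda_m\le2$. Since $\Lambda_{m-j}\le\Lambda_m+\Lambda_j$,
\[
\frac{|x_{m-j}y_j|}{\Lambda_m^{1/2}}\le\frac{|x_{m-j}|}{\Lambda_{m-j}^{1/2}}\,|y_j|+\frac1{\Lambda_m^{1/2}}\cdot\frac{|x_{m-j}|}{\Lambda_{m-j}^{1/2}}\,\Lambda_j^{1/2}|y_j| .
\]
Sum over $j$ and take the $\ell^2$ norm over $|m|\le M$. The first part is at most $\|x\|_-\|y\|_{\ell^1}$ by Young's inequality. The second is at most $\Sigma^{1/2}\|x\|_-\|y\|_+$ by the Cauchy--Schwarz inequality.

(ii). The Fourier series $|\sin(\alpha/2)|=\frac4\pi\sum_{k\ge1}\frac{1-\cos k\alpha}{4k^2-1}$ gives
\[
\|g\|_+^2=\frac1M\|g\|_{L^2}^2+\frac2\pi\sum_{k\ge1}\frac{\|g(\cdot+k\bar\sigma)-g\|_{L^2}^2}{4k^2-1}.
\]
Apply this identity to $\me^{\mi g}$ and use $|\me^{\mi\alpha}-\me^{\mi\alpha'}|\le|\alpha-\alpha'|$.
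\end{proof}

We have $\Lambda_0^{-1}=M$, and $\int_I\Lambda_m^{-1}\md\tau\le C\log R$ for $m\ne0$. Combine this with \eqref{wq}, Markov's inequality and Lemma \ref{Divisors}. Outside a set of $\tau$ of measure $C\ell^{-1}\log R$, the bound \eqref{Div} holds with $\bar\sigma$ in place of $\tau$, and
\begin{equation}\label{Good}
\|w\|_-\le\ell r^{1/2},\qquad\int_0^1\|q(t)\|_-\,\md t\le\ell^{28}r^{-\mu}.
\end{equation}
Fix such a $\tau$. From \eqref{Div} we get
\begin{equation}\label{Sigma}
\Sigma\le2r\ell^{10},\qquad\Lambda_m\le2\ell\,|\sin(m\bar\sigma/2)|\quad(0<|m|\le M).
\end{equation}
For periodic families of operators define
\[
|F|_-=\Big\|\Big(\int_0^1\|F_m(t)\|\,\md t\Big)_m\Big\|_-,\qquad|B|_+=\Big\|\Big(\sup_t\|B_m(t)\|\Big)_m\Big\|_+ .
\]
The solution \eqref{Homological} then satisfies
\begin{equation}\label{HomEst}
|B|_+\le\ell\,|F|_-\qquad\text{if $F$ has bandwidth }M .
\end{equation}

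\noindent\textbf{Step 3. Removal of the Toeplitz part.}
Let $S(t,\phi)$ be the real trigonometric polynomial solving $\mathcal LS=\kappa v$. It commutes with $v$. By \eqref{Conjugation}, the change of variables $u=\me^{-\mi S}\tilde u$ transforms $L_\loc$ into
\[
\sigma D+\kappa\,\me^{\mi S}E\me^{-\mi S}.
\]
The function $S$ need not be small. However, \eqref{Homological}, \eqref{Good} and \eqref{Sigma} give, for all $t$,
\begin{equation}\label{Sprime}
\|\partial_\phi S\|_+\le C\ell^2r^{1/2}.
\end{equation}
By Lemma \ref{Algebra}(i), the Fourier coefficients of $\partial_\phi S$ have $\ell^1$ norm at most $Cr\ell^7$. Since $S$ has degree at most $M_0$, it follows that $\|\partial_\phi^kS\|_\infty\le C(r\ell^7)^k$ for $k\ge1$. Put
\[
g_y(\phi)=\me^{\mi(S(\phi)-S(\phi+y))}.
\]
The $k$-th derivatives of $\me^{\pm\mi S}$ and $g_y$ are bounded by $C_k(r\ell^7)^k$. So their Fourier coefficients with $|m|>M_1$ have negligible $\ell^1$ norm, uniformly in $t$ and $y$. By Lemma \ref{Algebra}(ii) and \eqref{Sprime},
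\begin{equation}\label{gy}
\|g_y\|_+\le M^{-1/2}+|y|\,\|\partial_\phi S\|_+\le C\ell^2r^{-1/2}(1+r|y|).
\end{equation}

Write $\eta_m(n)=\int_{-\pi}^\pi\hat\eta_m(y)\me^{\mi yn}\md y$ and $G_y(\phi)=\sum_m\hat\eta_m(y)\me^{\mi m\phi}$. Since $\me^{\mi yD}$ is translation by $y$,
\begin{equation}\label{Dressed}
E=\int_{-\pi}^\pi G_y\,\me^{\mi yD}\md y,\qquad\me^{\mi S}E\me^{-\mi S}=\int_{-\pi}^\pi G_y\,g_y\,\me^{\mi yD}\md y .
\end{equation}
The Cauchy--Schwarz inequality and Parseval's identity in $y$ give
\begin{equation}\label{Gy}
\int_{-\pi}^\pi(1+r|y|)\|G_y\|_-\,\md y\le C\Big(\frac1r\int_{-\pi}^\pi(1+r^4y^4)\|G_y\|_-^2\,\md y\Big)^{1/2}\le C\|q(t)\|_- .
\end{equation}
In \eqref{Dressed}, truncate the Fourier series of $g_y$ to $|m|\le M_1$, multiply by $\kappa$ and take the self-adjoint part. Call the result $F$. It has bandwidth $2M_1$, and $\int_0^1\|F-\kappa\me^{\mi S}E\me^{-\mi S}\|\,\md t$ is negligible. Lemma \ref{Algebra}(i), together with \eqref{Good}, \eqref{Sigma}, \eqref{gy} and \eqref{Gy}, yields
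\[
|F|_-\le C\Sigma^{1/2}\cdot\ell^2r^{-1/2}\cdot\ell^{28}r^{-\mu}.
\]
By the choice of $\epsilon$,
\begin{equation}\label{Small}
\Sigma^{1/2}|F|_-\le C\ell^{40}r^{1/2-\mu}=C\ell^{-2}.
\end{equation}

\noindent\textbf{Step 4. The normal form.}
Apply the scheme of Section \ref{SecNF} to $\sigma D+F$. For fixed $J$ and large $R$, all terms have bandwidth $2J(J+1)M_1\le M$. By Lemma \ref{Algebra}(i),
\[
\big|[X,Y]\big|_-\le4\Sigma^{1/2}|X|_+|Y|_- .
\]
Using \eqref{HomEst} and \eqref{Small}, we obtain by induction, for each term $Y$ of degree $j$,
\[
\Sigma^{1/2}|Y|_-\le C_j\ell^{-j-1},\qquad\Sigma^{1/2}|B^{(j)}|_+\le C_j\ell^{-j}.
\]
Hence $\|B\|\le C/\ell$ and $\int_0^1\|\rho\|\,\md t\le C\ell^{-J}$. The negligible error of Step 3 can be included in $\rho$.

Put $\Theta=\me^{-\mi S}\me^{-\mi B}$. Truncate the Fourier series of the first factor at $M_1$, and the Taylor series of the second at order $J$. This shows that $\Theta$ is within $C\ell^{-J}$ of an operator of bandwidth $M_1+2J^2M_1\le M$. So Lemma \ref{Barrier} applies with $K=M$ and $\delta=C_J\ell^{-J}$. This proves H2 under (A).

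\subsection{Verification of H2 under assumption (B)}
Now set $\epsilon=1/20$, $\ell=r^\epsilon$, $M_0=r\ell$ and $M=r\ell^2$. There is a bounded set $\mathcal B$ of real Schwartz functions such that $\kappa(t)P(t)\in f(t)\mathcal B$.

A \emph{Lie monomial} of degree $j$ is an iterated commutator of $j$ operators, with any bracketing. Let $\mathcal K_j^m$ be the norm closed absolutely convex hull of the Lie monomials in
\[
(V_1)_{m_1},\dots,(V_j)_{m_j},\qquad V_i\in\mathcal B,\qquad|m_i|\le M_0,\qquad m_1+\dots+m_j=m .
\]
Its elements have norm at most $C_j$, and $[\mathcal K_i^{m},\mathcal K_j^{m'}]\subset\mathcal K_{i+j}^{m+m'}$.

\begin{Lemma}\label{Monomials}
For $X\in\mathcal K_j^m$ we have $\|XQ_{R/2}\|\le C_j(\ell/r)^{2j-2}$. If $j=1$, then also $\|XQ_{R/2}\|\le Cr^{-1/2}$.
\end{Lemma}
\begin{proof}
Let $p=-\mi\nabla$. Then $V^\phi=V(x^\phi)$ with $x^\phi=x\cos\phi+p\sin\phi$. We claim that for Schwartz functions $V_1,V_2$ and every integer $A\ge0$
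\begin{equation}\label{Separated}
\|V_1^{\phi_1}V_2^{\phi_2}(1+N)^A\|\le C_A|\sin(\phi_1-\phi_2)|^{-2A}.
\end{equation}
We may take $\phi_2=0$ and write $\phi=\phi_1$. Substituting $p=(x^\phi-x\cos\phi)/\sin\phi$ expresses $(1+N)^A$ as a polynomial in the components of $x$ and $x^\phi$, with coefficients $O(|\sin\phi|^{-2A})$. A factor $x$ is absorbed by $V_2$. A factor $x^\phi$ is commuted through $V_2$, which produces a derivative of $V_2$, and is then absorbed by $V_1^\phi$. Repeating this proves \eqref{Separated}.

Let $\mathfrak m$ be a Lie monomial in $V_1^{\phi_1},\dots,V_j^{\phi_j}$ with $j\ge2$, and put
\[
\vartheta=\max_{i,i'}|\sin(\phi_i-\phi_{i'})| .
\]
Expand $\mathfrak m$ into products. Since $|\sin|$ is subadditive, each product contains two neighbouring factors with $|\sin(\phi_i-\phi_{i'})|\ge\vartheta/j$. The other factors are bounded on every $\mathcal H^s$. So \eqref{Separated} gives
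\begin{equation}\label{Far}
\|\mathfrak mQ_{R/2}\|\le C_A(r\vartheta)^{-2A}.
\end{equation}

On the other hand, write $V_i^{\phi_i}$ as a Fourier integral of the unitary operators $\exp(\mi\xi_i\cdot x^{\phi_i})$. If $X,X'$ are real linear forms in $x,p$ with $[X,X']=\mi\omega$, then
\[
[\me^{\mi X},\me^{\mi X'}]=-2\mi\sin(\omega/2)\,\me^{\mi(X+X')}.
\]
In each of the $j-1$ brackets, $|\omega|\le\vartheta(\sum_i|\xi_i|)^2$. Hence
\begin{equation}\label{Near}
\|\mathfrak m\|\le C\vartheta^{j-1}.
\end{equation}
The set $\{\vartheta\le\ell/r\}\subset\T^j$ has measure at most $C(\ell/r)^{j-1}$. Integrate \eqref{Near} over this set and \eqref{Far}, with $A$ large, over its complement. This gives the first assertion. Finally, by \eqref{Separated},
\[
\|V_mQ_{R/2}\|^2=\|Q_{R/2}(V_m)^*V_mQ_{R/2}\|\le C\int_0^{2\pi}\min\big(1,|r\sin\phi|^{-2}\big)\,\md\phi\le C/r .\qedhere
\]
\end{proof}

Let $\tau$ satisfy \eqref{Div}, whose right side is now $r\ell^3$. Take
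\[
\sigma=\tau c,\qquad F=\kappa\sum_{|m|\le M_0}P_m,\qquad L_\loc=\sigma D+F,\qquad\beta=\tau cR,\qquad K=R/20 .
\]
The first integral in \eqref{B1} is negligible by \eqref{Tail}. Apply the scheme of Section \ref{SecNF}. For fixed $J$ and large $R$, all terms have bandwidth $M$. By induction, using \eqref{Div} and \eqref{Homological}, each term $Y$ of degree $j$ and the operator $B^{(j)}$ satisfy
\[
Y_m(t)\in C_jf(t)(r\ell^3)^{j-1}\mathcal K_j^m,\qquad B^{(j)}_m(t)\in\frac{C_j(r\ell^3)^{j-1}}{|\sin(m\tau/2)|}\,\mathcal K_j^m\quad(m\ne0).
\]
Since $\ell^5/r=r^{-3/4}$, Lemma \ref{Monomials} gives
\begin{equation}\label{YB}
\int_0^1\|YQ_{R/2}\|\,\md t\le C_jMr^{-3(j-1)/4},\qquad\|BQ_{R/2}\|\le Cr^{1/2}\ell^3=Cr^{0.65}.
\end{equation}
Also $\int_0^1\|Y\|\,\md t$ is bounded by a power of $R$ depending on $J$.

The operator $B$ has bandwidth $JM_0$. Let $k=\lceil r^{0.7}\rceil$, so that $kJM_0\le K$ for large $R$. For $K'\le3K$, the operators $B^iQ_{K'}$ with $i\le k$ take values in the range of $Q_{K'+K}$. Taylor's formula of order $k$ and \eqref{YB} then give, for $|\xi|\le1$,
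\[
\|(1-Q_{K'+K})\me^{\mi\xi B}Q_{K'}\|\le\frac{\|B^kQ_{K'}\|}{k!}\le\frac{(Cr^{0.65})^k}{k!}.
\]
The right side is negligible. Hence so is the left side of \eqref{B2} for $\Theta=\me^{-\mi B}$. The same bound and \eqref{YB} show that
\[
\int_0^1\|\rho Q_{2K}\|\,\md t\le C_JMr^{-3J/4}.
\]
Lemma \ref{Barrier} now proves H2 under (B).

\subsection{Proof of Theorem \ref{MainTheorem}}
Let $\mathcal U(t)$ be the propagator of \eqref{Main} from time $0$ to time $t$. By Section \ref{SecH1}, the operators $\mathcal U(t)^{\pm1}$ are bounded on each $\mathcal H^s$, uniformly for $0\le t\le T$. By Theorem \ref{Reducibility}, for almost every $T$ we have
\[
\mathcal U(T)\Psi e_k=\me^{-\mi T\lambda_k^\infty}\Psi e_k ,
\]
with $\Psi$ unitary and $\Psi^{\pm1}$ bounded on every $\mathcal H^s$. The number $\lambda_k^\infty$ is defined modulo $2\pi/T$, and we choose it within $\pi/T$ of $\nu_k$. Since $\mathcal U(t+T)=\mathcal U(t)\mathcal U(T)$, the family $\Psi(t)=\mathcal U(t)\Psi\me^{\mi tH^\infty}$ is $T$-periodic. It has all the stated properties. \qed

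\section{Proof of reducibility theorem}
\subsection{General strategy}
Write $\sU=U(1,0)$. Let $\Pi_l$ be the spectral projection for $2^l\le1+N<2^{l+1}$, and let $\Pi_{\le l}=\sum_{i\le l}\Pi_i$. For an interval $\Gamma$ put $\mathbf 1_\Gamma=\mathbf 1_\Gamma(N)$, and let $U_\Gamma(t,s)$ be the propagator of the finite matrix $\mathbf 1_\Gamma L\mathbf 1_\Gamma$. For $l\ge4$ we use the two boxes
\[
\Gamma_-=[0,2^{l-2}],\qquad\Gamma_+=[2^{l-1},2^{l+2}],\qquad\sU_\pm=U_{\Gamma_\pm}(1,0).
\]
By H2, the operator $\sU$ acts like $\sU_-$ on the range of $\Pi_{\le l-4}$ and like $\sU_+$ on the range of $\Pi_l$, for polynomially long times. For almost every $\tau$ the spectra of $\sU_-$ and $\sU_+$ are separated by a polynomially small gap. A function of $\sU$ then distinguishes the two ranges, and this function is conserved for all times.

\subsection{Two finite boxes}
\begin{Lemma}\label{Boxes}
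Let $\tau$ be as in H2. For all $A$, $l\ge4$ and $k\in\Z$,
\[
\|(\sU^k-\sU_-^k)\Pi_{\le l-4}\|+\|(\sU^k-\sU_+^k)\Pi_l\|\le C_A2^{-Al}(1+|k|).
\]
\end{Lemma}
\begin{proof}
Let $u_0$ be a unit vector in the range of $\Pi_{\le l-4}$ or of $\Pi_l$, and let $\Gamma$ be the corresponding box. Put $u(t)=U(t,0)u_0$ and $u_\Gamma(t)=U_\Gamma(t,0)u_0$. Then
\[
\Big|\frac{\md}{\md t}\langle u_\Gamma,u\rangle\Big|\le C\|\mathbf 1_\Gamma P(1-\mathbf 1_\Gamma)u\| .
\]
By \eqref{Tail} with $R=2^{l-2}$, the blocks of $\mathbf 1_\Gamma P(1-\mathbf 1_\Gamma)$ with $|n-n'|>2^{(l-2)(1+\epsilon)/2}$ contribute $O(f2^{-Al})$. The remaining blocks have total norm at most $Cf2^{Cl}$. They see only the part of $u$ with $|N-R'|\le(R')^{(1+\epsilon)/2}$, where $R'$ is a nonzero endpoint of $\Gamma$.

Each such $R'$ is a power of $2$, and $u_0$ is supported in $|N-R'|>R'/4$. By the adjoint of the bound in H2, this part of $u(t)$ is $O(2^{-Al}(1+|t|))$. Integrating, we get
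\[
\|u(k)-u_\Gamma(k)\|^2=2-2\operatorname{Re}\langle u_\Gamma(k),u(k)\rangle\le C_A2^{-Al}(1+|k|)^2 .
\]
Since $A$ is arbitrary, the lemma follows.
\end{proof}

\begin{Lemma}\label{Separation}
For almost every $\tau$ and all large $l$, the spectra of $\sU_-$ and $\sU_+$ are at distance at least $\delta_l=2^{-(2d+1)l}$.
\end{Lemma}
\begin{proof}
Duhamel's formula gives
\[
A_\pm:=\mi\sU_\pm^{-1}\partial_\tau\sU_\pm=\int_0^1U_{\Gamma_\pm}(t,0)^*\,\mathbf 1_{\Gamma_\pm}(cN+bP)\mathbf 1_{\Gamma_\pm}\,U_{\Gamma_\pm}(t,0)\,\md t .
\]
By H1, the spectrum of $A_\pm$ lies within $C2^{l/2}$ of $\Gamma_\pm$. Consider the unitary matrix $\mathbb U=\sU_+\otimes\overline{\sU_-}$, of size at most $C2^{2dl}$. For large $l$,
\[
\mathbb A:=\mi\mathbb U^{-1}\partial_\tau\mathbb U=A_+\otimes1-1\otimes\overline{A_-}\qquad\text{satisfies}\qquad2^{l-3}\le\mathbb A\le2^{l+3}.
\]
Let $\varphi\ge0$ be a smooth function on the unit circle, equal to $1$ on $|z-1|\le\delta_l$, with mean $\bar\varphi\le C\delta_l$. Write $\varphi(\me^{-\mi\alpha})-\bar\varphi=\frac{\md}{\md\alpha}\Phi(\me^{-\mi\alpha})$ with $|\Phi|\le C\delta_l$. Checking on Fourier modes, we find
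\[
\frac{\md}{\md\tau}\tr\Phi(\mathbb U)=\tr\big((\varphi(\mathbb U)-\bar\varphi)\mathbb A\big).
\]
Therefore
\[
2^{l-3}\int_I\tr\varphi(\mathbb U)\,\md\tau\le\int_I\tr\big(\varphi(\mathbb U)\mathbb A\big)\,\md\tau\le C\delta_l2^{(2d+1)l}.
\]
If the two spectra are closer than $\delta_l$, then $\tr\varphi(\mathbb U)\ge1$. So this happens on a set of measure at most $C2^{-l}$, and the Borel--Cantelli lemma applies.
\end{proof}

\subsection{Proof of Theorem \ref{Reducibility}}
Fix $\tau$ as in the two lemmas. For large $l$ choose a smooth real function $\chi_l$ on the circle, equal to $1$ on the spectrum of $\sU_-$ and to $0$ on that of $\sU_+$, such that
\[
\sum_k(1+|k|)|\hat\chi_l(k)|\le C\delta_l^{-3}.
\]
By Lemma \ref{Boxes}, for every $A$,
\begin{equation}\label{Filter}
\|(1-\chi_l(\sU))\Pi_{\le l-4}\|+\|\chi_l(\sU)\Pi_l\|\le C_A2^{-Al}.
\end{equation}
Since $\chi_l(\sU)$ commutes with $\sU$, we obtain
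\[
\sup_{k\in\Z}\|\Pi_l\sU^k\Pi_{\le l-4}\|\le C_A2^{-Al}.
\]
Thus the orbit of every $e_k$ is precompact. It follows (see \cite{EV}) that $\sU$ has an orthonormal basis of eigenvectors. It remains to locate them.

Let $\varphi$ belong to this basis, with eigenvalue $z$. One of $|\chi_l(z)|$ and $|1-\chi_l(z)|$ is at least $1/2$. So the adjoint of \eqref{Filter} gives
\begin{equation}\label{Dichotomy}
\|\Pi_l\varphi\|\,\|\Pi_{\le l-4}\varphi\|\le C_A2^{-Al}.
\end{equation}
After increasing $C_A$ this holds for all $l\ge4$, uniformly in $\varphi$. Choose $j=j(\varphi)\ge0$ with $\|\Pi_j\varphi\|^2\ge2^{-j-1}$. Applying \eqref{Dichotomy} at the index $\max(j,l)$ gives
\[
\|\Pi_l\varphi\|\le C_A2^{-A\max(j,l)}\qquad\text{for }|l-j|\ge4 .
\]
Let $\Pi_j'$ be the projection onto the span of the basis vectors with $j(\varphi)=j$. Their number is at most $2^{j+1}\tr\Pi_j\le C2^{(d+1)j}$. Hence, in the Hilbert--Schmidt norm,
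\begin{equation}\label{OffDiagonal}
\|\Pi_l\Pi_j'\|_{\mathrm{HS}}\le C_A2^{-A\max(j,l)}\qquad\text{for }|l-j|\ge4 .
\end{equation}
Summing the squares of these bounds gives
\[
\tr\Pi_{\le j-4}-C\le\sum_{i\le j}\tr\Pi_i'\le\tr\Pi_{\le j+3}+C .
\]
Enumerate the eigenvectors as $\varphi_1,\varphi_2,\dots$ with $j(\varphi_k)$ nondecreasing. Since $\tr\Pi_{\le j}\asymp2^{dj}$ for large $j$, we get $2^{j(\varphi_k)}\asymp k^{1/d}\asymp1+n_k$.

Define $\Psi e_k=\varphi_k$. Then $\Psi$ is unitary and diagonalizes $\sU$. Furthermore
\[
\|u\|_{\mathcal H^s}^2\asymp\sum_j2^{sj}\|\Pi_j'\Psi u\|^2,\qquad\|\Psi u\|_{\mathcal H^s}^2\asymp\sum_l2^{sl}\|\Pi_l\Psi u\|^2 .
\]
By \eqref{OffDiagonal}, the matrices $\big(2^{\pm s(l-j)/2}\|\Pi_l\Pi_j'\|\big)_{l,j}$ have bounded row and column sums. Schur's test shows that the two norms are equivalent. \qed

\section{Proof of Theorem \ref{Instability}}
The construction is in the spirit of Simon's Wonderland theorem \cite{Sim}. A rapidly oscillating kick sends part of the wave to very high energy, and so acts like an absorbing potential.

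\begin{Lemma}\label{Absorption}
Let $W$ and $\chi$ be real continuous functions tending to $0$ at infinity, with $\chi\ne0$ outside a compact set. Let $T/\pi$ be irrational, and put
\[
\sU_\Lambda=\me^{-\mi TH}\me^{-\mi(W+\chi\cos\Lambda x)},\qquad\mathsf C=\me^{-\mi TH}\me^{-\mi W}J_0(\chi),
\]
where $J_k$ denotes the Bessel function. Then:
\begin{itemize}
\item[(i)] for each integer $p\ge0$, $\sU_\Lambda^p\to\mathsf C^p$ weakly as $\Lambda\to\infty$;
\item[(ii)] for each $h\in L^2$, $\frac1p\sum_{k<p}|\langle h,\mathsf C^kh\rangle|^2\to0$ as $p\to\infty$.
\end{itemize}
\end{Lemma}
\begin{proof}
(i). We use the identities
\[
\me^{-\mi\chi\cos\Lambda x}=\sum_{k\in\Z}(-\mi)^kJ_k(\chi)\me^{\mi k\Lambda x},\qquad\sU_\Lambda^p-\mathsf C^p=\sum_{q<p}\sU_\Lambda^q(\sU_\Lambda-\mathsf C)\mathsf C^{p-1-q}.
\]
The first series converges uniformly in $x$ and $\Lambda$. So it suffices to show that $\sU_\Lambda^q\me^{-\mi TH}\me^{\mi k\Lambda x}u\to0$ weakly, for fixed $u\in L^2$, $q\ge0$ and $k\ne0$.

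For $j\ge1$, the modulus of $\me^{-\mi jTH}\me^{\mi k\Lambda x}u$ is that of $\me^{-\mi jTH}u$ translated by $k\Lambda\sin2jT$. This translation tends to infinity. The kick differs from $1$ by at most $|W|+|\chi|$, which tends to $0$ at infinity. By induction on $q$,
\[
\sU_\Lambda^q\me^{-\mi TH}\me^{\mi k\Lambda x}u-\me^{-\mi(q+1)TH}\me^{\mi k\Lambda x}u\to0\quad\text{in norm}.
\]
The second vector tends weakly to $0$.

(ii). Suppose that $\mathsf Cu=zu$ with $|z|=1$. Since $|J_0|<1$ away from the origin, $u$ has compact support. By Mehler's formula, $zu=\me^{-\mi TH}(\me^{-\mi W}u)$ is then the restriction of an entire function. Hence $u=0$.

By the unitary dilation theorem, the numbers $\langle h,\mathsf C^kh\rangle$, $k\ge0$, are the moments of a positive measure on the circle. The contraction $\mathsf C$ has no eigenvalue of modulus one, so the mean ergodic theorem shows that this measure has no atoms. Wiener's theorem gives (ii).
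\end{proof}

We may assume that $w$ tends to $0$ at infinity. We construct
\[
W=\sum_{j\ge1}\chi_j(x)\cos\Lambda_jx ,
\]
where $\chi_j$ is smooth, vanishes on $[-j,j]$, is positive elsewhere, and satisfies $\chi_j\le2^{-j}w$. The sum is locally finite, so $W$ is smooth and $|W|\le w$.

Suppose that the first $j-1$ summands and $\chi_j$ have been chosen. By Lemma \ref{Absorption} and dominated convergence, we can choose first $p_j\ge j$ and then $\Lambda_j$ such that
\begin{equation}\label{Wiener}
\int_0^\pi\sum_{n\le j}\frac1{p_j}\sum_{k<p_j}|\langle h_n,(\me^{-\mi TH}\me^{-\mi W})^kh_n\rangle|^2\,\md T<2^{-j}
\end{equation}
holds with $W$ replaced by its $j$-th partial sum. This inequality is an open condition in the supremum norm. We choose all later $\chi_i$ so small that it holds for $W$ itself.

Let $j\to\infty$ in \eqref{Wiener}. By Wiener's theorem and Fatou's lemma, for almost every $T\in(0,\pi)$ the spectral measure of each $h_n$ has no atoms. Since $\me^{-\mi\pi H}=-1$, the same is true for almost every $T>0$. So there is no eigenvalue. An orbit bounded in $\mathcal H^s$ with $s>0$ is precompact in $L^2$. It therefore lies in the pure point subspace and is zero. \qed

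\appendix
\section{Proof of Lemma \ref{Elements}}\label{App}
By homogeneity, consider a function $V$ with $|V^{(j)}|\le C_j\jx^{-\mu}$ for $j\ge1$. Put $\varrho=\sqrt{2n+1}$. We use $\|\jx^\gamma h_n\|\le C\varrho^\gamma$ for $0\le\gamma\le2$, and the classical bound (see \cite{AW,KT})
\begin{equation}\label{Hermite}
h_n(x)^2\le C|\varrho^2-x^2|^{-1/2},\qquad x\in\R .
\end{equation}

\noindent\textbf{The first estimate.}
Since $\mu>1/2$, we have $\|\jx^{-\mu}h_n\|^2\le C/\varrho$. To see this, use \eqref{Hermite} on $|x|\le\varrho/2$ and $\|h_n\|=1$ elsewhere. Now
\[
[N,V]=-V'\partial_x-\tfrac12V'',\qquad h_n'=\sqrt{n/2}\,h_{n-1}-\sqrt{(n+1)/2}\,h_{n+1}.
\]
Hence $\|mp_m(n)\|_{\ell^2}\le\|[N,V]h_n\|\le C\varrho^{1/2}$.

\noindent\textbf{The differences.}
Let $\mathsf a=(x+\partial_x)/\sqrt2$ and $\mathcal TV=\frac12xV'+\frac14V''$. A direct computation gives
\[
\mathsf aV\mathsf a^*=\tfrac12\big((N+1)V+V(N+1)\big)+\mathcal TV .
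\]
Let $p^{(k)}_m(n)$ be the matrix elements of $\mathcal T^kV$, so that $p^{(0)}=p$. Taking matrix elements in the last identity yields
\begin{equation}\label{Recursion}
\Delta p^{(k)}_m(n)=\alpha\,p^{(k)}_m(n)+\beta\,p^{(k+1)}_m(n),
\end{equation}
where $\beta=((n+1)(n+m+1))^{-1/2}$ and $\alpha=(n+1+m/2)\beta-1$. For $0\le m\le n$,
\[
|\alpha|\le Cm^2/n^2,\qquad|\Delta\alpha|\le Cm^2/n^3,\qquad|\beta|\le C/n,\qquad|\Delta\beta|\le C/n^2 .
\]
Applying \eqref{Recursion} twice gives
\begin{equation}\label{Second}
|\Delta^2p_m|\le C\Big(\frac{m^2}{n^3}+\frac{m^4}{n^4}\Big)|p_m|+C\Big(\frac{m^2}{n^3}+\frac1{n^2}\Big)|p^{(1)}_m|+\frac C{n^2}|p_m^{(2)}| .
\end{equation}
For $k=1,2$, the function $\mathcal T^kV$ and all its derivatives are $O(\jx^{k-\mu})$. Together with the form of $\ad_N^j$ described in Section \ref{SecH1}, this gives
\[
\|p_m^{(k)}\|_{\ell^2}\le C\varrho^{k-\mu},\qquad\|m^2p_m\|_{\ell^2}\le C\varrho^2,\qquad\|m^4p_m\|_{\ell^2}\le C\varrho^4,\qquad\|m^2p_m^{(1)}\|_{\ell^2}\le C\varrho^3 .
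\]
Insert these bounds in \eqref{Recursion} and \eqref{Second}. Since $\mu<1$, we obtain $\|\Delta^jp_m\|_{\ell^2}\le C\varrho^{-j-\mu}$ for $j=1,2$.

\noindent\textbf{The diagonal.}
We have $\mathcal T^2V=G'+O(\jx^{1-\mu})$ with $G=x^2V'/4$. By \eqref{Second} with $m=0$, it remains to prove
\begin{equation}\label{Diagonal}
\Big|\int G'h_n^2\,\md x\Big|\le C\varrho^{3/2-\mu}.
\end{equation}
Put $u=h_n^2$ and $q=x^2-\varrho^2$. Then $u'''=4qu'+2q'u$. Integration by parts gives, for smooth $\Phi$ whose derivatives grow at most polynomially,
\[
\int(q\Phi)'u\,\md x=\int\big(\tfrac14\Phi'''+x\Phi\big)u\,\md x .
\]
Let $y=\big||x|-\varrho\big|$. Choose a smooth $\zeta$, with uniformly bounded derivatives, which vanishes for $y\le1$ and equals $1$ for $y\ge2$. Take $\Phi=G\zeta/q$. Since $|q|=y(|x|+\varrho)$ and all derivatives of $G$ are $O(\jx^{2-\mu})$,
\[
\Big|\int G'u\Big|\le\int\big|(G(1-\zeta))'\big|\,u+\int\big|\tfrac14\Phi'''+x\Phi\big|\,u\le C\int\frac{\jx^{2-\mu}}{1+y}\,u\,\md x .
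\]
By \eqref{Hermite}, the region $|x|\le2\varrho$ contributes at most
\[
C\varrho^{3/2-\mu}\int_0^\infty\frac{\md y}{(1+y)\sqrt y}.
\]
The region $|x|\ge2\varrho$ contributes at most $C\varrho^{1-\mu}$. This proves \eqref{Diagonal}. \qed

\end{document}
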